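# Logarithmic law for the active zone of irregular absorbing interfaces between molecular and Knudsen diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and for every step length $\lambda$, the active length of a two-dimensional irregular interface that absorbs random walkers. The interfaces considered have overhangs at all scales and no bottlenecks, and include the square Koch tree. We prove that the active length equals the Laplacian active length at resolution $\lambda$ times a logarithm of $\lambda$. The length defined by the entropy of the fluxes is of order $L(1+\ln\lambda)$ for $1\le\lambda\le L$, where $L$ is the system size in units of a wall element. In the Knudsen limit both lengths are of order $L\ln L$, whatever the fractal dimension of the wall. Screening therefore persists in Knudsen transport.

---

The efficiency of a rough catalyst, electrode or membrane depends on how much of its surface the incoming particles can reach. In Laplacian transport the answer is expressed through the *active zone* [1,2]. Its basis in two dimensions is Makarov's theorem, by which harmonic measure on a connected boundary has dimension one [3]. Lawler obtained a version for the simple random walk [4], and the finer multifractal structure has been studied extensively on Koch curves [5].

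This description fails when the mean free path exceeds the smallest features of the wall, as it does for dilute gases in rough pores [6,7]. Andrade, da Silva, Baquil and Sapoval [8] simulated the crossover on a third-generation square Koch tree, using both molecular dynamics and a random walk with fixed step. They found a plateau of the order of the system size at short steps, and a roughly logarithmic growth of the active length at longer steps. Santra and Sapoval later read these data as evidence that Knudsen diffusion is free of screening [9]. A single generation of the tree cannot show how the effect scales with the size of the interface.

The closest rigorous results on the ballistic side concern the part of a set visible from one fixed direction. This part has dimension at most one for quasicircles [10] and for certain self-similar sets [11], while for general compact sets it can have dimension $3/2$ in every direction [12]. Such results do not determine the flux of a gas, which arrives from all directions, and they do not detect logarithms.

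In this Letter we prove matching upper and lower bounds for the active length of the random-walk model throughout the crossover. Above the step length, the walk is compared with Brownian motion. Below it, we show that a typical absorption point sees the gas only through an angular window of order $1/\ln\lambda$. This window produces the logarithmic law.

Lengths are measured in units of one wall element. The solid is a connected union of closed unit lattice squares, with period $L$ in $x$. It contains $\{y\le -L\}$ and is contained in $\{y\le0\}$. Its complement $\Omega$, the fluid, is assumed connected and is then simply connected. The wall is traced by a lattice path $\gamma$, which may touch itself at corners and whose unit edges are the elements. We write $d(p)$ for the distance from $p$ to the solid, and assume that for some constant $\kappa$:

**(A)** *There are no bottlenecks.* From each $p\in\Omega$ a path in $\Omega$ leads to $y=+\infty$, and every point $p'$ on it satisfies $d(p')\ge|p'-p|/\kappa$. This is the John condition [13].

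**(B)** *There are overhangs at all scales.* Let $\kappa\le\rho\le L$, and let $e$ be any unit vector. Every arc of $\gamma$ with diameter at least $\rho$ has parameters $s<s'$ such that $e\cdot[\gamma(s)-\gamma(s')]\ge\rho/\kappa$.

We verify at the end that the square Koch tree satisfies both conditions, with $\kappa$ independent of the generation.

A walker is released uniformly on a line $y=y_s\ge30\max(\lambda,1)$. It takes steps of length $\lambda$ in independent uniform directions and is absorbed at the first wall point it meets. This is the walk of Ref. [8], except that we use one interface and a distant source, where Ref. [8] uses two facing interfaces. Let $\phi_i$ be the probability of absorption at element $i$, with positions taken modulo $L$. We consider the active length of Ref. [8] and its entropic counterpart,

$$
L_a=\Big(\sum_i\phi_i^2\Big)^{-1},\qquad L_1=\exp\Big(-\sum_i\phi_i\ln\phi_i\Big). \tag{1}
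$$

By Jensen's inequality, $L_a\le L_1$. Put

$$
\Lambda=\min\{\max(\lambda,1),L\},\qquad \ell(t)=1+\ln t . \tag{2}
$$

Divide one period into a grid of cells $Q$ with sides between $\Lambda/2$ and $\Lambda$, and assign each element to the cell containing its midpoint. Let $\omega$ be the harmonic measure, that is, the absorption law of Brownian motion from the same source. The Laplacian active length at resolution $\Lambda$ is

$$
L_\omega(\Lambda)=\Lambda\Big/\sum_Q\omega(Q)^2 . \tag{3}
$$

Throughout, $c$ and $C$ denote positive constants that depend only on $\kappa$, and $a\asymp b$ means $cb\le a\le Cb$.

**Theorem.** *For every interface satisfying (A) and (B), and for every $\lambda>0$,*

$$
L_a\asymp \ell(\Lambda)\,L_\omega(\Lambda), \tag{4}
$$

$$
L_1\asymp \ell(\Lambda)\,L . \tag{5}
$$

*In particular, for $\lambda\le1$ the length $L_a$ is comparable to its Laplacian value and $L_1\asymp L$. For $\lambda\ge L$ one has $L_a\asymp L_1\asymp L\,\ell(L)$.*

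Some roughness condition is necessary, since a flat wall has $L_a=L_1=L$ for all $\lambda$. The proof begins with four geometrical facts.

**(a)** *A crosscut of diameter $\delta$ cuts off a region, and an arc of $\gamma$, that lie within $\kappa\delta$ of it.* A crosscut is a simple arc in $\Omega$ with both ends on the wall. It splits $\Omega$ into two components, one on each side. The arc of $\gamma$ between its ends borders the component that does not reach $y=+\infty$ [13]. For $p$ in this component, the path in (A) meets the crosscut at some $p'$, and so $|p-p'|\le\kappa d(p')\le\kappa\delta$.

**(b)** *There is $K=K(\kappa)$ with the following property. If $K\le\rho\le L$, every path in $\Omega$ that has diameter at least $\rho$ and is monotone in some direction contains a point with $d>\rho/K$.*

Suppose that the coordinate along $e$ is nondecreasing on the path, and that $d\le\delta=\rho/K$ everywhere on it. Choose successive points $p_0,\dots,p_m$ on the path, with $|p_m-p_0|\ge\rho$ and with intermediate pieces of diameter at most $\delta$. Join each $p_k$ by a segment to a nearest wall point $\gamma(s_k)$. Consecutive segments and the piece between them give a crosscut of diameter at most $3\delta$. By (a), the wall between $s_k$ and $s_{k+1}$ lies within $C\delta$ of $p_k$.

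Reversing the path and $e$ if necessary, assume $s_0<s_m$. For $s\in[s_0,s_m]$, let $k(s)$ be the first index with $s_{k+1}\ge s$. Then $k(s)$ is nondecreasing and $|\gamma(s)-p_{k(s)}|\le C\delta$. Hence $e\cdot[\gamma(s)-\gamma(s')]\le2C\delta$ whenever $s<s'$. The arc has diameter at least $\rho/2$, so this contradicts (B) when $K$ is large.

**(c)** *Let a rectangle have width at most $w$, where $1\le w\le L/K$, and let its two long sides lie in $\Omega$. Then it contains no solid point at distance $Kw$ or more from both short sides.* The solid is connected and unbounded, so it would run inside the rectangle from such a point to a short side. A piece of length $Kw$ of a long side would then lie within $w$ of the solid, contrary to (b).

**(d)** *Let $P\subset\mathbb R$ have diameter at most $t$, and let $0<\beta\le1$ and $r_0\le t$. Suppose that for all $x\in P$ and $r_0\le\rho\le t$, some gap of $P$ of length at least $\beta\rho$ has its left end in $[x,x+\rho]$. If $v(r)$ denotes the length of the $r$-neighborhood of $P$, then*

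$$
v(\beta r_0/2)\le Ct\,(r_0/t)^{c\beta}. \tag{6}
$$

This is a form of the classical estimate for porous sets [14]. Put $r=\beta\rho/2$ and take a maximal $3\rho$-separated subset of $P$, with $m$ points. Then $v(r)\le7m\rho$. The $m$ associated gaps are distinct, so $v(r)-v(r/2)\ge mr/2\ge\beta v(r)/28$. Iterating over dyadic values of $\rho$ gives (6).

We now examine the Knudsen scales. Let $z$ be a wall point other than a corner, and let $n$ be its normal into the fluid. For a unit vector $e$ with angle $\theta$ and $e\cdot n>0$, let $F(z,e)$ be the distance from $z$ to the next solid point in direction $e$. With $ds$ denoting arc length, define

$$
d\mu_e=(e\cdot n)\,ds,\qquad d\mu=d\mu_e\,d\theta .
$$

Thus $\mu_e$ measures width transverse to $e$. On a line parallel to $e$, wall points with $F\ge ct$ are at least $ct$ apart. Therefore

$$
\mu_e\{z\text{ in a disc of radius }Ct:\ F(z,e)\ge ct\}\le C't . \tag{7}
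$$

For $2\le t\le L$ set $q_i(t)=\mu\{(z,e):z\in i,\ F\ge t\}$. Define $q_i(1)$ in the same way, but with no condition on $F$. Let $B$ be any set of elements with midpoints in a disc of radius $t$. By (7), $\sum_Bq_i(t)\le Ct$. We claim that

$$
\sum_{i\in B}q_i(t)^2\le \frac{Ct}{\ell(t)}, \tag{8}
$$

and that for each $0<\varepsilon<1$ there is a set $E\subset B$ with

$$
|E|\le C\varepsilon^{-2}\,t\,\ell(t),\qquad \sum_{i\in B\setminus E}q_i(t)\le C\varepsilon t . \tag{9}
$$

Both claims are trivial for bounded $t$, so we take $t$ large.

To prove (8), consider two directions $e,e'$ at an angle $0<\alpha\le\alpha_0=1/(4K)$. Let $\Gamma$ be the set of points of $B$ at which both $F(z,e)\ge t$ and $F(z,e')\ge t$.

For $z\in\Gamma$, the wedge between the two rays is free of solid up to distance $t/2$. Otherwise the solid would have to leave through the open end of the wedge. The part of one ray between distances $t/2$ and $3t/4$ would then lie within $\alpha t$ of the solid, contrary to (b).

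Take the bisector $e_0$ as vertical, and cover $B$ by boundedly many discs of radius $t/10$. Within one disc no point of $\Gamma$ lies in the wedge of another, so

$$
|\Delta y|\le|\Delta x|\cot(\alpha/2).
$$

This part of $\Gamma$ therefore projects injectively onto a horizontal set $P$. Since $e\cdot n\le2\,e_0\cdot n$, its $\mu_e$-measure is at most $2|P|$.

The set $P$ satisfies the hypothesis of (d) with $r_0=2K$ and $\beta=\eta\alpha$, for a small constant $\eta$. If it did not, some $\rho$ would admit a chain of points of $\Gamma$, ordered in $x$, with horizontal steps at most $2\eta\alpha\rho$ and total horizontal extent at least $\rho/2$. The facing wedge edges of consecutive points cross within distance $C\eta\rho$ of both points. These edges form a zigzag that is monotone in $x$ and stays within $C\eta\rho$ of the wall. Raised slightly, the zigzag lies in $\Omega$, which contradicts (b) when $\eta$ is small. Hence (6) gives

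$$
\mu_e(\Gamma)\le Ct^{1-c\alpha}.
$$

Now split the directions into boundedly many intervals of length at most $\alpha_0$. Apply the Cauchy–Schwarz inequality to this splitting and to the integral over each unit element. This yields

$$
\sum_{i\in B}q_i(t)^2\le C\iint_{\alpha\le\alpha_0}\mu_e(\Gamma)\,d\theta\,d\theta'
\le Ct\int_0^{\alpha_0}t^{-c\alpha}\,d\alpha\le\frac{Ct}{\ell(t)},
$$

which is (8).

The proof of (9) requires a count for a single direction $e$, which we now take as vertical. Let $V$ be the set of points of $B$ with $F(z,e)\ge t$, and let $N(r)$ be the number of grid boxes of side $r$ that meet $V$. We show that

$$
N(r)\le Ct/r\qquad(1\le r\le t). \tag{10}
$$

Let $M\ge2K$ be an integer and put $R=Mr$. Assume that $R\le ct$, with $c$ small. Call an $R$-box *wide* if its part of $V$ has horizontal extent greater than $r$, and *thin* otherwise. The constants in the next two paragraphs do not depend on $M$.

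In a wide box choose $z,z'\in V$ with horizontal separation greater than $r$. By (c), the strip between their rays is free from height $(K+1)R$ above the box up to height $3t/4$ above it. Join the rays horizontally at the lower of these heights, forming a crosscut from $z$ to $z'$ of diameter at most $CR$. By (a), the long free strip above it is not the region cut off. Vertical lines descending from the horizontal piece therefore enter the region cut off, and they land within $CR$ of the box, at points with $F\ge t/2$. These landing points have $\mu_e$-measure at least $r$. The $CR$-neighborhoods of the boxes have bounded overlap, so (7) allows at most $Ct/r$ wide boxes.

In a thin box choose $z_0\in V$ within height $r$ of the lowest level of $V$ in that box. All higher points of $V$ in the box lie within $r$ of the ray from $z_0$. For $2Kr\le\rho\le R$, fact (b) shows that each piece of this ray of length $\rho$ contains a point with $d>\rho/K$. The heights of these points of $V$ thus satisfy (d), with $R$ in place of $t$, $\beta=1/K$ and $r_0=2Kr$. (Porosity along lines is also noted for wiggly quasicircles in Ref. [15].) By (6), a thin box contains at most $CM^{1-c}$ boxes of side $r$ that meet $V$.

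Combining the two cases,

$$
rN(r)\le CM^2t+CM^{-c}\,RN(R).
$$

Fix $M$ so that $CM^{-c}\le1/2$. Iterating downward from scales comparable to $t$, where $N$ is bounded, proves (10).

Next we bound the rays that narrowly miss the solid. Let $10K\le r\le t/4$ and $w>0$. Say that $z\in V$ is *grazed* if some solid point lies at a height between $r$ and $2r$ above $z$, and within horizontal distance $w$ of its ray. Then

$$
\mu_e\{z\in V:\ z\text{ is grazed}\}\le Ctw/r . \tag{11}
$$

To see this, use boxes of side $r/(10K)$. Suppose that $z$ is grazed from the right. No point $z'\in V$ in the same box can satisfy $x(z')>x(z)+w$, because the grazing point would lie between the two rays, contrary to (c). The points of one box that are grazed from the right therefore occupy a horizontal interval of length $w$, and the same holds on the left. Each vertical line meets $V$ at most once in a box. Multiplying $2w$ by the number of boxes in (10) gives (11).

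Put $\alpha=\varepsilon/\ell(t)$. Call a pair $(z,e)$ with $z\in V$ *good* if the region

$$
10K\le y-y(z)\le t/4,\qquad |x-x(z)|\le\varepsilon+\alpha\,[y-y(z)]
$$

is free of solid. Sum (11) over dyadic $r$, with $w=\varepsilon+2\alpha r$, and integrate over $e$. The pairs that are not good have $\mu$-measure at most $Ct[\varepsilon+\alpha\ell(t)]\le C\varepsilon t$.

Let $E$ consist of the elements that contain the point $z$ of some good pair. For such a pair, consider the lines that make an angle at most $\alpha/2$ with $e$, pass within $\varepsilon/4$ of $z$, and meet the solid unit square behind $z$. They have measure at least $\alpha\varepsilon/4$. Each descends through the free region and lands within distance $C$ of $z$, at a point with $F\ge t/8$. By (7) and bounded overlap, $|E|\le Ct/(\alpha\varepsilon)$. This proves (9).

We turn to the scales at which molecular diffusion governs the transport. Write $\phi(Q)=\sum_{i\in Q}\phi_i$, and let $S(m)=-\sum_Qm(Q)\ln m(Q)$ be the entropy of a distribution $m$ on the cells. Without using (A) or (B), we show that

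$$
S(\phi)=\ln(L/\Lambda)+O(1), \tag{12}
$$

$$
\sum_Q\phi(Q)^2\asymp\sum_Q\omega(Q)^2 . \tag{13}
$$

We write $m^*(Q)$ for the mass of the cells within distance $C_0\Lambda$ of $Q$, where $C_0$ is a large fixed constant. Then $\sum m^*(Q)\le C$ and $\sum m^*(Q)^2\le C\sum m(Q)^2$.

The basic tool is an *absorption estimate*. If $r\ge\lambda$ and $d(p)\le30r$, then a walker at $p$ is absorbed with probability at least $c$ within $Cr^2/\lambda^2$ steps, before it has moved a distance $Cr$. Indeed, with such a probability the unobstructed path closes a loop around the disc of radius $31r$ about $p$. For large $r/\lambda$ this follows from Donsker's theorem. For bounded $r/\lambda$ it follows by prescribing finitely many directions to within a small tolerance. The connected, unbounded solid must meet the loop. The same estimate holds for Brownian motion in time $Cr^2$.

If $\Lambda>L/100$, boundedly many cells meet the wall, and (12) and (13) are trivial. Assume therefore that $\Lambda\le L/100$, so that $\lambda\le\Lambda$. Count each step as a time $\lambda^2$, and let $U$ be the fluid region where $d\le30\Lambda$. Iterating the absorption estimate has two consequences for both processes. From any starting point, the mean time spent in $U$ is at most $C\Lambda^2$. From a point of $U$, the probability of moving farther than $R\Lambda$ before absorption is at most $CR^{-c}$, as one sees by applying the estimate at geometrically increasing radii.

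Let $X$ be the first turning point of the walk with $d\le20\Lambda$, and let $\nu$ be the law of its cell. Then $d(X)>19\Lambda$. As long as the walker stays farther than $\lambda$ from the wall, its turning points can be realized as the successive exits of a Brownian path from discs of radius $\lambda$ [16]. We couple the two processes in this way.

To prove (12), let $h$ map $\Omega$ conformally onto the upper half-plane, with $h(p+L)=h(p)+L$ and $h'\to1$ as $y\to\infty$. Put $G=\operatorname{Im}h$. We use the harmonicity of $\ln|h'|$, which is the classical mechanism behind Makarov's theorem [3,13]. This function has mean zero on the source line and is bounded where $d\ge\Lambda$. Optional stopping therefore gives $\langle\ln|h'(X)|\rangle=0$. Koebe's theorem gives $|h'|\asymp G/d$, and hence

$$
\langle\ln G(X)\rangle=\ln\Lambda+O(1).
$$

For a cell $Q$ that can contain $X$, let $p_Q$ be its center. Let $\pi_Q$ be the probability that Brownian motion reaches the disc of radius $\Lambda$ about $p_Q$. The Brownian occupation density is $(2/L)[G-(y-y_s)_+]$, since this function is bounded, vanishes on the wall and has the correct source. The mean time in the disc is thus $2\pi\Lambda^2G(p_Q)/L$. Conditionally on reaching the disc, that time is of order $\Lambda^2$. Consequently $\pi_Q\asymp G(p_Q)/L$.

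The coupling gives $\nu(Q)\le\pi_Q$. The absorption estimate gives $\pi_Q\le C\omega^*(Q)$, so $\sum\pi_Q\le C$. The first bound and Gibbs' inequality yield

$$
-\sum_Q\nu(Q)\ln\pi_Q\le S(\nu)\le-\sum_Q\nu(Q)\ln\pi_Q+C .
$$

By Harnack's inequality $G(X)\asymp G(p_Q)$, and so $S(\nu)=\ln(L/\Lambda)+O(1)$. The displacement from the cell of $X$ to the cell of absorption has a tail bounded by $CR^{-c}$, and therefore has bounded entropy. Thus $S(\phi)=S(\nu)+O(1)$, which is (12).

To prove (13), we compare both sides with $\sum\nu(Q)^2$. The absorption estimate gives $\nu(Q)\le C\phi^*(Q)$ and $\nu(Q)\le C\omega^*(Q)$. This is one direction of both comparisons.

For the other direction, choose $\rho$ uniformly in $[\Lambda,2\Lambda]$, independently of the walk. Continue from $X$ until the first turning point at distance at least $\rho$ from $X$. Then take five more steps, arriving at $Y$. We have $|Y-X|\le8\Lambda$, so the coupling still holds and $11\Lambda\le d(Y)\le28\Lambda$.

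By isotropy and the randomness of $\rho$, the intermediate exit point falls in any given disc of radius $5\lambda$ with probability at most $C(\lambda/\Lambda)^2$. Five free steps have a density bounded by $C\lambda^{-2}$, because their characteristic function $J_0(\lambda|k|)^5$ is integrable in the plane. Given $X$, the point $Y$ therefore has density at most $C\Lambda^{-2}$. Its unconditional density $f$ is supported in $U$ and satisfies

$$
\|f\|_2^2\le C\Lambda^{-2}\sum_Q\nu(Q)^2 .
$$

Let $\mathcal Gf$ be the occupation density of either absorbed process started from $f$. The operator $\mathcal G$ is symmetric, because free flights and Brownian motion are reversible. It is also positive, with $\mathcal G1_U\le C\Lambda^2$. By Schur's test, its restriction to $L^2(U)$ has norm at most $C\Lambda^2$.

For a cell $Q$ containing wall elements, take a smooth function $0\le\psi\le1$ that equals $1$ within $2\Lambda$ of $Q$ and vanishes beyond $3\Lambda$, with second derivatives at most $C\Lambda^{-2}$. Note that $\psi(Y)=0$. Apply Dynkin's formula to $\psi$. For the walk, let the last step run to its full length, so that it ends where $\psi=1$ if absorption occurs in $Q$. Each of $\phi(Q)$ and $\omega(Q)$ is then at most

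$$
C\Lambda^{-2}\int_{Q^+}\mathcal Gf ,
$$

with the appropriate $\mathcal G$, where $Q^+\subset U$ is the fluid within $4\Lambda$ of $Q$. By Cauchy–Schwarz and bounded overlap, the sum of the squares is at most

$$
C\Lambda^{-2}\int_U(\mathcal Gf)^2\le C\Lambda^2\|f\|_2^2\le C\sum_Q\nu(Q)^2 .
$$

This proves (13).

We can now join the two regimes. For $\lambda\le1$ each cell contains boundedly many elements, so (12) and (13) already give the theorem. Let $\lambda>1$, and let $u$ be the mean density of turning points before absorption. Integration over the last flight gives

$$
\phi_i=\frac1{2\pi}\int_{z\in i}d\mu\int_0^{\min(F,\lambda)}u(z+Te)\,dT .
$$

The source is too far away to contribute here during the first five steps. The density of five free steps, taken modulo $L$, is at most $C/(\lambda\Lambda)$. Hence $u(p)$ is at most $C/(\lambda\Lambda)$ times the mean number of turning points within $5\lambda$ of $p$.

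Let $i\in Q$. Each of these turning points is followed, with probability at least $c$, by absorption within $C$ steps. Their mean number is therefore at most $C\phi^*(Q)$. When $\lambda>L$ this holds with $\phi^*(Q)=1$. Finally, $\min(F,\lambda)/\lambda\le\min(F,\Lambda)/\Lambda$. Decomposing the values of $F$ dyadically, we obtain

$$
\phi_i\le C\phi^*(Q)\,w_i,\qquad w_i=\Lambda^{-2}\sum_{t}t\,q_i(t), \tag{14}
$$

where $t$ runs over the powers $1,2,4,\dots$ not exceeding $\Lambda$.

By (A), every disc centered on the wall contains a fluid disc of comparable radius. The wall is thus porous, and there is $D=D(\kappa)\in[1,2)$ such that the elements of a cell split into at most $C(\Lambda/t)^D$ groups, each with midpoints in a disc of radius $t$ [14]. Apply (8) to each group and use the triangle inequality:

$$
\Big(\sum_{i\in Q}w_i^2\Big)^{1/2}\le\frac{C}{\sqrt\Lambda}\sum_t\frac{(t/\Lambda)^{(3-D)/2}}{\sqrt{\ell(t)}}\le\frac{C}{\sqrt{\Lambda\,\ell(\Lambda)}} . \tag{15}
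$$

The last step uses $\ell(\Lambda)/\ell(t)\le1+\ln(\Lambda/t)$.

By (7), scale $t$ contributes at most $C(t/\Lambda)^{2-D}$ to $\sum_{i\in Q}w_i$. The scales $t<\varepsilon^{1/(2-D)}\Lambda$ together contribute at most $C\varepsilon$. Applying (9) to every group at the remaining scales gives a set $E_Q(\varepsilon)$ of elements with

$$
|E_Q(\varepsilon)|\le C\varepsilon^{-b}\Lambda\,\ell(\Lambda),\qquad
\sum_{i\in Q\setminus E_Q(\varepsilon)}\phi_i\le C\varepsilon\,\phi^*(Q), \tag{16}
$$

where $b$ depends only on $\kappa$.

Equations (14) and (15) show that

$$
\sum_i\phi_i^2\le\frac{C}{\Lambda\,\ell(\Lambda)}\sum_Q\phi(Q)^2 .
$$

For the reverse inequality, let $\phi'(Q)$ be the flux into $E_Q(\varepsilon)$. For a sufficiently small constant $\varepsilon$, (16) and the triangle inequality give $\sum\phi'(Q)^2\ge\frac14\sum\phi(Q)^2$. Cauchy–Schwarz gives $\sum_{i\in Q}\phi_i^2\ge\phi'(Q)^2/|E_Q(\varepsilon)|$. The two sides are therefore comparable, and (13) yields (4).

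For (5), write $\ln L_1=S(\phi)+S'$, where $S'$ is the conditional entropy of the absorbing element given its cell. By (14) and Jensen's inequality,

$$
S'\ge-\ln\sum_i\phi_iw_i-\ln\sum_Q\phi^*(Q)-C\ge\ln[\Lambda\,\ell(\Lambda)]-C ,
$$

where the second inequality follows from (14) and (15).

For the upper bound, let $J$ be the least $j\ge1$ such that the absorbing element belongs to $E_Q(2^{-j})$. By (16), the probability that $J>j$ is at most $C2^{-j}$. Thus $J$ has bounded mean and bounded entropy, and

$$
S'\le C+\big\langle\ln|E_Q(2^{-J})|\big\rangle\le\ln[\Lambda\,\ell(\Lambda)]+C .
$$

Adding (12) gives (5). For $\lambda\ge L$ boundedly many cells meet the wall, so $L_\omega\asymp L$. This completes the proof of the theorem.

It remains to check the hypotheses for the square Koch tree. Start from a segment of length $L=3^n$. At each of $n$ stages, dig a square pore into the solid on the middle third of every segment, and repeat the result periodically. On the solid side of a segment, draw the right isosceles triangle having that segment as hypotenuse. It is tiled by the new square and the five triangles of the new segments. The pores are therefore disjoint. Each opens along one full side into the upper half-plane or into a parent square at least three times larger.

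For (A), go from a point in a pore to the center of that pore, then to the midpoint of its opening, then to the center of its parent, and so on. In the upper half-plane go straight up. On the first leg, $d$ is at least a constant times the distance traveled. Between the center of a pore of side $a$ and its opening, $d\ge a/2$. At a fraction $\vartheta$ of the way from the opening to the center of a parent of side $a'$,

$$
d\ge\max(a/2-\vartheta a',\ \vartheta a'/2)\ge c\,(a+\vartheta a').
$$

Since the sides grow geometrically, the distance from the starting point is at most $C(a+\vartheta a')$. On the final vertical leg, $d\ge\max(a/2-y,\,y)$. This proves (A).

For (B), let $18<\rho\le L$ and choose $k$ with $2\cdot3^k<\rho\le2\cdot3^{k+1}$. A copy of the generation-$k$ curve has diameter $3^k$, so an arc of diameter at least $\rho$ contains a complete copy. Its subcopies of generation $k-2$ have end-to-end vectors of length at least $\rho/54$ in all four lattice directions. One of these vectors has a component at most $-\rho/77$ along $e$, which proves (B).

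In conclusion, the active length of the random-walk model factors, up to constants, into a Laplacian part at the scale of the step and a logarithmic part produced by shadowing below that scale. For the entropic length, the plateau and the logarithmic growth seen numerically in Ref. [8] combine into the single law (5). For the Koch tree of generation $n\ge1$, the Knudsen limit is $L_a\asymp n3^n$, while the perimeter is $5^n$. The active fraction therefore vanishes as $n(3/5)^n$. For perfectly absorbing walls, the absence of screening suggested in Ref. [9] does not survive at high generations. The argument does not give the numerical prefactors, and it does not treat interacting fluids or three-dimensional walls.

---

[1] B. Sapoval, Phys. Rev. Lett. **73**, 3314 (1994).

[2] J. S. Andrade Jr., M. Filoche and B. Sapoval, Europhys. Lett. **55**, 573 (2001).

[3] N. G. Makarov, Proc. London Math. Soc. **51**, 369 (1985).

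[4] G. F. Lawler, Combin. Probab. Comput. **2**, 181 (1993).

[5] D. Grebenkov, *Surveying diffusion in complex geometries. An essay*, arXiv:0909.1588.

[6] S. B. Santra and B. Sapoval, Phys. Rev. E **57**, 6888 (1998).

[7] K. Malek and M.-O. Coppens, Phys. Rev. Lett. **87**, 125505 (2001).

[8] J. S. Andrade Jr., H. F. da Silva, M. Baquil and B. Sapoval, Phys. Rev. E **68**, 041608 (2003); arXiv:cond-mat/0304465.

[9] S. B. Santra and B. Sapoval, *Multifractal collision spectrum of ballistic particles with fractal surfaces*, arXiv:cond-mat/0512106.

[10] E. Järvenpää, M. Järvenpää, P. MacManus and T. C. O'Neil, Nonlinearity **16**, 803 (2003).

[11] K. J. Falconer and J. M. Fraser, Proc. Amer. Math. Soc. **141**, 269 (2013).

[12] T. Orponen, *Planar sets with large visible parts*, arXiv:2606.29839.

[13] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, Berlin, 1992).

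[14] O. Martio and M. Vuorinen, Expo. Math. **5**, 17 (1987).

[15] O. Ivrii and T. Vu, *Intersections of fractal sets with rectifiable curves*, arXiv:2610.41510.

[16] M. E. Muller, Ann. Math. Statist. **27**, 569 (1956).
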